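\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,noend]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}

\title{A Simple Proof for Local Differentially Private\\ Core Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The core decomposition of an $n$-vertex graph can be estimated accurately under local $\eps$-edge differential privacy. Henzinger, Sricharan, and Zhu proved that $n$ rounds suffice for additive error $O(\eps^{-1}\log^2 n)$ with memoryless users, and for $O(\eps^{-1}\log n\log\Delta)$ if users have memory, where $\Delta$ is the maximum degree. We give a short, self-contained proof of this theorem. A single memoryless mechanism, in which each user sends one biased coin flip per round, has error $O(\eps^{-1}\log n)$ and so gives both bounds. Privacy follows from a telescoping product and accuracy from Markov's inequality. We also give a short direct proof of their $\Omega(\sqrt n)$ lower bound for one-round mechanisms.
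\end{abstract}

\section{Introduction}

The coreness of a vertex is the largest minimum degree of a subgraph containing it. In the local model of differential privacy, each vertex is a user who knows only its own neighbors. An untrusted server must estimate every coreness from a conversation whose distribution barely changes when one edge is added to the graph. The problem was introduced by Dhulipala et al.~\cite{DLRSSY22}, who obtained a $(2+\eta)$-approximation with polylogarithmic additive error.

Henzinger, Sricharan, and Zhu~\cite{HSZ24} removed the multiplicative factor. Their main theorem, which opens their Section~3, gives an $\eps$-edge differentially private mechanism with at most $n$ rounds and additive error $O(\eps^{-1}\log^2 n)$, with high probability. The mechanism is \emph{memoryless}: users keep no private state between rounds. The theorem also gives error $O(\eps^{-1}\log n\log\Delta)$ when memory is allowed. Its proof rests on two different continual counting mechanisms.

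The shortest argument we know for the second bound uses the multidimensional AboveThreshold mechanism~\cite{DLL23,DHLLSZ25}, and attains the optimal error $O(\eps^{-1}\log n)$. There, each user stores a secret noisy threshold, so the memoryless bound needs a further argument. This suggests a question:
\begin{quote}
\emph{Can the whole theorem be proved directly, with no counters and no hidden noise?}
\end{quote}

\subsection{Our contributions}

\subparagraph*{Upper bound.}
We show that it can (see Table~\ref{tab:results}).
\begin{itemize}
\item \emph{Exact core decomposition} (Theorem~\ref{thm:main}). One memoryless mechanism, with $n-1$ rounds and one-bit user messages, has error $O(\eps^{-1}\log n)$ with high probability, for every $\eps>0$. This implies both parts of the theorem of~\cite{HSZ24}. The proof consists of Lemmas~\ref{lem:privacy}--\ref{lem:peel} and uses no prior result on differential privacy, not even the Laplace mechanism or composition.
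\item \emph{Further applications} (Section~\ref{sec:further}). The same coin flips give memoryless mechanisms with logarithmic error for $2$-approximate densest subgraph and for $(2+\eta)$-approximate core decomposition in $O(\log^2 n)$ rounds.
\end{itemize}

\subparagraph*{Lower bound.}
Separately, we reprove the $\Omega(\sqrt n)$ lower bound of~\cite{HSZ24} for one-round mechanisms (Theorem~\ref{thm:lb}). The proof avoids the reconstruction theorem of~\cite{De12} and allows any constant success probability. We do not revisit their centralized lower bound, whose proof is already short.

\begin{table}[t]
\centering\small
\begin{tabular}{ccccc}
\toprule
\textbf{Additive error} & \textbf{Rounds} & \textbf{Memoryless?} & \textbf{Tool} & \textbf{Citation}\\
\midrule
$O(\eps^{-1}\log^2 n)$ & $n$ & yes & binary-tree counter & \cite{HSZ24}\\
$O(\eps^{-1}\log n\log\Delta)$ & $n$ & no & sparse-vector counter & \cite{HSZ24}\\
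$O(\eps^{-1}\log n)$ & $O(n)$ & no & secret noisy thresholds & \cite{DLL23,DHLLSZ25}\\
$O(\eps^{-1}\log n)$ & $n-1$ & yes & telescoping product & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{Local $\eps$-edge differentially private mechanisms for exact core decomposition. Error bounds hold with high probability.}
\label{tab:results}
\end{table}

\subsection{Technical overview}

\subparagraph*{Local upper bound.}
In peeling, a vertex should leave once its remaining degree falls below a public threshold. The difficulty is that it may stay for $\Omega(n)$ rounds, and each decision to stay leaks something. We give the vertex a weight $w_t$ in round $t$ that is exponential in the threshold minus its degree, and let it leave with probability $w_t/W_t$, where $W_t=1+w_1+\dots+w_t$. It then stays with probability $W_{t-1}/W_t$.

This ratio does three jobs. First, its product over many rounds telescopes, so the probability of all the messages of a vertex involves at most three quantities, each insensitive to one edge. Second, $W_t$ times the indicator that the vertex is still present has expectation $1$, so a vertex is unlikely to stay when its weight is large. Third, the ratio depends only on the neighborhood and the public history, so there is nothing to store.

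\subparagraph*{Local lower bound.}
In the hard graphs of~\cite{HSZ24}, one coreness encodes an inner product with a secret vector. We draw two candidates for the secret from its posterior distribution. Privacy makes them far apart, so one estimate is rarely accurate for both.

\subparagraph*{Related work.}
For a single user, the stopping rule above is not new. Durfee~\cite[Section~3.1]{Dur23} analyzed AboveThreshold~\cite{DNRRV09} with Gumbel noise in the centralized model. He obtained the stopping probability in~\eqref{eq:pv}, deduced privacy from it, and noted an equivalence with an iterated exponential mechanism~\cite{MT07}. Our contribution is to take this rule as the definition of the user algorithm, to observe that it eliminates secret state, and to analyze the resulting interaction from first principles.

The graph-theoretic part is standard. Peeling goes back to Matula and Beck~\cite{MB83}, its threshold form is used in~\cite{DLL23,DHLLSZ25}, and the two-sided comparison in Lemma~\ref{lem:peel} follows the robustness argument of~\cite{HSZ24}. The saving lies in the private part. The proof in~\cite{HSZ24} needs the privacy and accuracy theorems for two adaptive counters, and a memoryless emulation of one of them. The proof in~\cite{DLL23} uses two layers of Laplace noise, conditions on part of the noise, and shifts the rest by a change of variables in an integral. Here the probability of a transcript is an explicit finite product.

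\section{Preliminaries}

\subparagraph*{Core decomposition.}
Let $G=(V,E)$ be a simple undirected graph with $n\ge2$ vertices, and let $N_v$ be the set of neighbors of $v$. The \emph{coreness} $k(v)$ is the maximum, over sets $U\subseteq V$ containing $v$, of the minimum degree of the induced subgraph $G[U]$. The \emph{density} of $G[U]$ is its number of edges divided by $|U|$.

\subparagraph*{Local differential privacy.}
We use the model of~\cite{HSZ24}. The set $V$ is public, and user $v$ holds $N_v$. In a \emph{round}, users send messages to the server, using independent random bits, and the server then either broadcasts a message or stops with an output. The \emph{transcript} is the list of all messages. A mechanism is \emph{$\eps$-edge differentially private} if adding or removing one edge changes the probability of any set of transcripts by a factor of at most $e^\eps$. It is \emph{memoryless} if each message of $v$ is computed only from $v$, $N_v$, the transcript so far, and fresh random bits (see~\cite[Appendix~A]{HSZ24}).

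\section{Core decomposition via a telescoping product}

\begin{theorem}\label{thm:main}
For every $\eps>0$, some memoryless local $\eps$-edge differentially private mechanism has the following guarantees on every $n$-vertex graph:
\begin{itemize}
\item it always stops after $n-1$ rounds, and
\item for every $\beta\in(0,1)$, with probability at least $1-\beta$, its estimates satisfy
\[
|\tilde k(v)-k(v)|\le\alpha:=8\eps^{-1}\ln(2n^2/\beta)\qquad\text{for all }v\in V.
\]
\end{itemize}
\end{theorem}

Taking $\beta=n^{-c}$ for any constant $c>0$ gives $\alpha=O(\eps^{-1}\log n)$. This implies both bounds of~\cite{HSZ24} (where, as usual, $\log\Delta$ is read as at least $1$).

The server maintains a set $A_t$ of active vertices and an integer \emph{level} $\ell_t$. It raises the level after each \emph{quiet} round, meaning one in which nobody leaves. The \emph{threshold} in round $t$ is $\theta_t=\ell_t+\frac12$. With $b=e^{\eps/4}$, define for every $v\in V$
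\begin{equation}\label{eq:weights}
d_t(v)=|N_v\cap A_t|,\qquad w_t(v)=b^{\,\theta_t-d_t(v)},\qquad W_t(v)=1+\sum_{s=1}^{t}w_s(v).
\end{equation}
In particular, $W_0(v)=1$. Algorithms~\ref{alg:server} and~\ref{alg:user} describe the mechanism.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{The server.}\label{alg:server}
$A_1\gets V$ and $\ell_1\gets0$\;
\For{$t=1,\dots,n-1$}{
  \textbf{receive} \textsc{leave} or \textsc{stay} from each $v\in A_t$\;
  $A_{t+1}\gets\{v\in A_t : v\text{ sent \textsc{stay}}\}$\;
  $\ell_{t+1}\gets\ell_t+1$ if $A_{t+1}=A_t$, and $\ell_{t+1}\gets\ell_t$ otherwise\;
  \lIf{$t<n-1$}{\textbf{broadcast} $(A_1,\dots,A_{t+1})$}
}
\textbf{return} $\tilde k(v)=\ell_{\tau(v)}$ for each $v$, where $\tau(v)=\max\{t\le n: v\in A_t\}$\;
\end{algorithm}

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{User $v\in A_t$ in round $t$.}\label{alg:user}
compute $w_t(v)$ and $W_t(v)$ from $N_v$ and $(A_1,\dots,A_t)$, using~\eqref{eq:weights}\;
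\textbf{send} \textsc{leave} with probability $w_t(v)/W_t(v)$, and \textsc{stay} otherwise\;
\end{algorithm}

There are $n-1$ rounds. The mechanism is memoryless as written, since the public sets $A_1,\dots,A_t$ determine $\theta_1,\dots,\theta_t$. It remains to prove privacy and accuracy.

\subsection{Privacy}

\begin{lemma}\label{lem:privacy}
The mechanism is $\eps$-edge differentially private.
\end{lemma}
\begin{proof}
A transcript amounts to a chain $V=A_1\supseteq\dots\supseteq A_n$. Fix one. This fixes every $\theta_t$ and $\tau(v)$, and the weights of $v$ become functions of $N_v$ alone. Given the earlier rounds, the active users act independently, and $v$ stays in round $t$ with probability $W_{t-1}(v)/W_t(v)$. These ratios telescope, so the transcript has probability $\prod_{v\in V}p_v$, where, writing $\tau=\tau(v)$,
\begin{equation}\label{eq:pv}
p_v=\frac{1}{W_{\tau-1}(v)}\cdot\frac{w_\tau(v)}{W_\tau(v)}\quad\text{if }\tau<n,
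\qquad\qquad
p_v=\frac1{W_{n-1}(v)}\quad\text{if }\tau=n.
\end{equation}
Now add an edge to the graph, keeping the chain fixed. Only the factors $p_v$ of its two endpoints can change. For an endpoint $v$, each $d_t(v)$ grows by $0$ or $1$. So each $w_t(v)$, and hence each $W_t(v)$, is multiplied by a number in $[b^{-1},1]$. By~\eqref{eq:pv}, $p_v$ is multiplied by a number in $[b^{-1},b^2]$. The probability of the transcript is therefore multiplied by a number in $[b^{-2},b^4]\subseteq[e^{-\eps},e^{\eps}]$.
\end{proof}

For the same reason, the two probabilities in Algorithm~\ref{alg:user} change by a factor of at most $b$. Each message is thus also the output of an $\eps$-local randomizer in the sense of~\cite{DLRSSY22}.

\subsection{Accuracy}

Let $a=\alpha/2$, so that $b^a=2n^2/\beta$. We first show that every decision is correct up to $a$.

\begin{lemma}\label{lem:decisions}
With probability at least $1-\beta$, for every round $t$ and every $v\in A_t$:
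\begin{enumerate}
\item[(i)] if $v$ leaves in round $t$, then $d_t(v)\le\theta_t+a$;
\item[(ii)] if $v$ stays in round $t$, then $d_t(v)\ge\theta_t-a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $v$ and $t$. If (i) fails, then $v$ leaves although $w_t(v)<b^{-a}$. Given the earlier rounds, $v$ leaves with probability at most $w_t(v)$, so (i) fails with probability at most $b^{-a}$.

For (ii), let $Z_t=W_t(v)$ if $v\in A_{t+1}$, and $Z_t=0$ otherwise. An active $v$ stays with probability $W_{t-1}(v)/W_t(v)$, so $\E[Z_t\mid A_1,\dots,A_t]=Z_{t-1}$. Hence $\E[Z_t]=Z_0=1$. If (ii) fails, then $Z_t\ge w_t(v)>b^a$, which has probability at most $b^{-a}$ by Markov's inequality.

Summing over $v$ and $t$, the failure probability is at most $2n^2b^{-a}=\beta$.
\end{proof}

\begin{lemma}\label{lem:peel}
If (i) and (ii) hold throughout the execution, then $|\tilde k(v)-k(v)|\le2a$ for all $v\in V$.
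\end{lemma}
\begin{proof}
We first show $\tilde k(v)\le k(v)+a+\frac12$. This is clear if $\tilde k(v)=0$. Otherwise, some quiet round $r<\tau(v)$ raised the level to $\tilde k(v)$, so $\theta_r=\tilde k(v)-\frac12$. All of $A_r$ stayed in that round, so by (ii) the minimum degree of $G[A_r]$ is at least $\tilde k(v)-\frac12-a$. Since $v\in A_r$, this is a lower bound on $k(v)$.

Next we show $k(v)\le\tilde k(v)+a+\frac12$. Take $U\ni v$ such that $G[U]$ has minimum degree $k(v)$, and choose $u\in U$ with $s=\tau(u)$ smallest. Then $U\subseteq A_s$ and $s\le\tau(v)$, so $k(v)\le d_s(u)$ and $\ell_s\le\tilde k(v)$. It suffices to show $d_s(u)\le\ell_s+\frac12+a$. If $s<n$, then $u$ leaves in round $s$, and this is (i). If $s=n$, note that $|A_t|-\ell_t$ starts at $n$ and drops by at least one in every round. Hence $d_n(u)\le|A_n|-1\le\ell_n$.

Thus the integer $j=|\tilde k(v)-k(v)|$ is at most $a+\frac12$. Either $j=0$, or $j\le2j-1\le2a$.
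\end{proof}

Lemmas~\ref{lem:privacy}--\ref{lem:peel} prove Theorem~\ref{thm:main}. Nothing in the rest of the paper is needed for it.

\subsection{Further applications}\label{sec:further}

As in~\cite{HSZ24,DHLLSZ25}, private peeling also finds a dense subgraph, and it can be sped up at the cost of a multiplicative factor. Both proofs are in Appendix~\ref{app:further}.

\begin{corollary}\label{cor:dense}
Let $\rho^*$ be the maximum density of a subgraph of $G$, and let $U^*$ be the set of vertices with the largest estimate in Algorithm~\ref{alg:server}. With probability at least $1-\beta$, the density of $G[U^*]$ is at least $\rho^*/2-\alpha$.
\end{corollary}

\begin{theorem}\label{thm:apx}
For every $\eps>0$ and constant $\eta>0$, some memoryless local $\eps$-edge differentially private mechanism uses $O(\log^2n)$ rounds and, with high probability, returns estimates with
\[
k(v)-\alpha'\le\tilde k(v)\le(2+\eta)k(v)+\alpha'\qquad\text{for all }v\in V,
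\]
where $\alpha'=O(1+\eps^{-1}\log n)$.
\end{theorem}

\section{A lower bound for one-round core decomposition}

As in the formal model of~\cite{HSZ24}, messages are finite strings.

\begin{theorem}\label{thm:lb}
Let $n\ge3$ and $m=\lfloor(n-1)/2\rfloor$, and fix $x\in V$. There is a family of $4^m$ graphs on $V$ with the following property. If a one-round local $\eps$-edge differentially private mechanism estimates $k(x)$ to within $\alpha\ge0$ with probability at least $p$ on a uniformly random member of the family, then
\[
4\alpha+5\ge p^2\sqrt{\frac{m+1}{1+e^{2\eps}}}.
\]
In particular, $\alpha=\Omega(\sqrt n)$ for all constants $\eps,p>0$.
\end{theorem}

The graphs, apart from an unneeded clique, and the precomputation of messages are taken from~\cite{HSZ24}, who build on~\cite{ELRS23}. They also mention, without presenting it, a more involved direct proof by conditional variance. The use of privacy to keep each bit unpredictable, in lower bounds for inner products, comes from McGregor et al.~\cite{MMPRTV10}. Comparing two independent copies is the usual collision argument from randomness extraction.

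\begin{proof}
\emph{Query graphs.}
Split $V\setminus\{x\}$ into vertices $u_1,\dots,u_m$ and a set $B$ with $|B|\ge m$. For $X,Q\in\{0,1\}^m$, the graph $G(X,Q)$ joins $u_i$ to $x$ if $X_i=1$, joins $u_i$ to all of $B$ if $Q_i=1$, and has no other edges. Let $s=\langle Q,X\rangle$. The $s$ vertices $u_i$ with $X_i=Q_i=1$ are completely joined to $B\cup\{x\}$, so $k(x)\ge s$. A subgraph of minimum degree at least $2$ contains no $u_i$ with $Q_i=0$, so $k(x)\le\max\{s,1\}$. Hence $|k(x)-s|\le1$.

\emph{Precomputed messages.}
Let $X$ and $Q$ be independent and uniform. Let $T$ consist of the messages of $x,u_1,\dots,u_m$ in a run on $G(X,\mathbf 0)$, together with those of $u_1,\dots,u_m$ in an independent run on $G(X,\mathbf 1)$. Flipping a bit of $X$ changes one edge in each graph, so it changes the probability of any value of $T$ by a factor of at most $e^{2\eps}$. By Bayes' rule,
\begin{equation}\label{eq:unpred}
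\Pr\bigl[X_i=z \bigm| T,(X_j)_{j\ne i}\bigr]\ge\mu:=\frac1{1+e^{2\eps}}\qquad\text{for all $i$ and }z\in\{0,1\}.
\end{equation}
From $T$, $Q$, and fresh randomness we can simulate a run on $G(X,Q)$. Use the stored message of $x$, take the message of $u_i$ from the run selected by $Q_i$, and generate the messages of $B$, whose neighborhoods depend only on $Q$. Let $Y$ be the server's resulting estimate. Then $|Y-\langle Q,X\rangle|\le\alpha+1$ with probability at least $p$.

\emph{Analysis.}
Draw $X'$ afresh from the conditional distribution of $X$ given $T$. Given $(T,Q,Y)$, the vectors $X$ and $X'$ are independent and identically distributed. By Cauchy--Schwarz, with probability at least $p^2$ both $\langle Q,X\rangle$ and $\langle Q,X'\rangle$ are within $\alpha+1$ of $Y$.

Let $D$ be the Hamming distance between $X$ and $X'$. Given $(X,X')$, the vector $Q$ is uniform, so $\langle Q,X-X'\rangle$ is an integer shift of a $\mathrm{Bin}(D,\frac12)$ variable. It takes each value with probability at most $2^{-D}\binom{D}{\lfloor D/2\rfloor}\le(D+1)^{-1/2}$. Therefore
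\[
p^2\le\Pr\bigl[|\langle Q,X-X'\rangle|\le2\alpha+2\bigr]\le(4\alpha+5)\,\E\bigl[(D+1)^{-1/2}\bigr]\le(4\alpha+5)\sqrt{\E[1/(D+1)]}.
\]
Finally, fix $(T,X)$ and reveal $X'$ bit by bit. By~\eqref{eq:unpred}, each bit differs from the corresponding bit of $X$ with conditional probability at least $\mu$. So $D$ stochastically dominates $\mathrm{Bin}(m,\mu)$, and
\[
\E\Bigl[\frac1{D+1}\Bigr]\le\frac{1-(1-\mu)^{m+1}}{(m+1)\mu}\le\frac1{(m+1)\mu}.\qedhere
\]
\end{proof}

\appendix
\section{Proofs for the further applications}\label{app:further}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
Assume (i) and (ii). Let $k^*$ be the largest coreness and $\tilde k^*$ the largest estimate. A densest subgraph has minimum degree at least $\rho^*$, since deleting a vertex of smaller degree would raise its density. So $\tilde k^*\ge k^*-\alpha\ge\rho^*-\alpha$.

If $\tilde k^*\ge1$, then $U^*=A_r$ for the quiet round $r$ that raised the level to $\tilde k^*$. By (ii), $G[U^*]$ has minimum degree at least $\tilde k^*-\frac12-a$. By the integrality step of Lemma~\ref{lem:peel}, its minimum degree is at least $\tilde k^*-\alpha$. This is trivially also true if $\tilde k^*=0$. The density is at least half the minimum degree, and hence at least $\rho^*/2-\alpha$.
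\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
We use geometric thresholds, as in~\cite{DLRSSY22}, and the standard shrinking argument for parallel peeling (see, e.g.,~\cite{BKV12}). Define $q>1$ by $2q^2=2+\eta$, and let $L=\lfloor\log_qn\rfloor+1$, so that $q^L>n$. Run Algorithm~\ref{alg:user} in phases $j=0,\dots,L-1$ of $L$ rounds each, with $\theta_t=q^j$ throughout phase $j$. The sums $W_t(v)$ run over all earlier rounds, across phases. A vertex that leaves in phase $j$ gets the estimate $q^j$, and one that never leaves gets $q^L$.

The proofs of Lemmas~\ref{lem:privacy} and~\ref{lem:decisions} apply to any number of rounds and any thresholds determined by the public history. So the mechanism is private, and (i) and (ii) hold with probability at least $1-\beta$ for $a=4\eps^{-1}\ln(2nL^2/\beta)$. Take $\beta=n^{-c}$, assume (i) and (ii), and fix $v$. Write $k=k(v)$.

If $v$ never leaves, then $\tilde k(v)>n>k$. Otherwise, take $U\ni v$ with $G[U]$ of minimum degree $k$. Applying (i) to the first vertex of $U$ to leave gives $k\le\tilde k(v)+a$.

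For the other direction, either $\tilde k(v)=1$, or $v$ survives the phase with threshold $\theta=\tilde k(v)/q$. Consider the second case. Repeatedly delete from $G$ a vertex of current degree at most $k$ until none is left, and let $C$ be the set of deleted vertices. Every remaining vertex has coreness above $k$, so $v\in C$. Charge each edge meeting $C$ to its first deleted endpoint. Each vertex of $C$ is charged at most $k$ times, so at most $k|C\cap A_t|$ edges of $G[A_t]$ meet $C$. By (ii), every round $t$ of the phase satisfies
\[
(\theta-a)\,|C\cap A_{t+1}|\le\sum_{u\in C\cap A_t}d_t(u)\le2k\,|C\cap A_t|.
\]
If $\theta-a>2qk$, then $|C\cap A_t|$ shrinks by a factor of at least $q$ in each of the $L$ rounds. It then reaches $0$, although $v$ survives the phase, a contradiction. Hence $\tilde k(v)=q\theta\le(2+\eta)k+qa$, and we may take $\alpha'=1+qa$.
\end{proof}

\end{document}
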